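\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\def\QECC(#1,#2,#3,#4){[\![#1,#2,#3]\!]_{#4}}
\def\wt{\mathop{\rm wt}\nolimits}
\def\Fbar{\overline{F}}
\def\U{{\cal U}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Optimal Quantum Convolutional Codes from Extended Product Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
We determine the largest free distance of a $GF(q^2)$-linear quantum
convolutional code with frame size $n$, $k$ logical qudits per frame,
and degree $\delta$. For all sufficiently large $q$ it equals
$\frac{n-k}{2}(\lfloor\frac{\delta}{k+1}\rfloor+1)+\delta+1$. This
exceeds the generalized Singleton bound for pure codes, which defines
quantum MDS convolutional codes, by an unbounded factor. The optimal
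codes are obtained by adding one generator to a self-orthogonal
product code. The same construction yields pure MDS codes for all $n$,
$k$, and $\delta$ with $n-k$ even. For fixed even $k$ we give explicit
optimal codes over fields of polynomial size. The pure bound can be
exceeded for qubits as well: we obtain a code with $n=27$, $k=1$,
$\delta=2$, and free distance at least $18$, where pure linear codes
cannot go beyond $16$.
\end{abstract}

\section{Introduction}
A quantum convolutional code protects a stream of qudits which is
divided into frames of size $n$, each carrying $k$ logical qudits
\cite{OlTi04,FGG07}. Its degree $\delta$ determines the number of
states of the decoding trellis, so one asks how large the free
distance $d$ can be for given $n$, $k$, and $\delta$. Grassl and
R\"otteler \cite{GrRo05} obtained such codes from the product of a
classical convolutional code and a self-orthogonal block code. With
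$r=(n-k)/2$, their linear codes have $d\le r+1$ regardless of the
degree (see Lemma~\ref{lemma:product}). To describe the later
development, we set
\begin{equation}\label{eq:B}
L_s:=\left\lfloor\frac{\delta}{k+s}\right\rfloor+1,\qquad
B_s:=rL_s+\delta+1 .
\end{equation}
Aly, Klappenecker, and Sarvepalli \cite{AKS07} deduced from the
classical generalized Singleton bound \cite{RoSm99} that every
\emph{pure} $GF(q^2)$-linear code satisfies $d\le B_r$. Codes with
$d=B_r$ are called quantum MDS convolutional codes, and they have
served as the standard of optimality since then. Several families with
special parameters and small memory are known
\cite{AKS07,LaG14,ZCL14,DZG15}. To our knowledge, neither their
existence for general parameters nor the case of impure codes has been
settled.

In this paper we settle both questions over large fields. Every
$GF(q^2)$-linear code, pure or not, obeys $d\le B_1$, and each of the
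values $B_1\ge\dots\ge B_r$ is attained (Theorem~\ref{theorem:main}).
For large $\delta$, the optimum $B_1$ is more than $n/(4k+4)$ times
$B_r$. Our codes are concatenated codes in which an inner block code
acts on each frame. The combination of inner MDS codes with an outer
code for the sum-rank metric is borrowed from classical locally
repairable codes \cite{MPKs19,MPNa19}. In the quantum case, the outer
code must in addition be self-orthogonal, and words of the stabilizer
do not count towards the distance. That impure codes can violate
bounds for pure codes has recently been observed in a different
setting, namely for quantum locally recoverable block codes
\cite{GHMM26}.

\section{Self-orthogonal Convolutional Codes}
\subsection{Quantum convolutional codes from classical codes}
Let $F=GF(q^2)$ and $R=F[D,D^{-1}]$. An element $v=\sum_t v_tD^t$ of
$R^n$ is a finitely supported sequence of frames $v_t\in F^n$, and
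$\wt(v)$ is its total Hamming weight. The Hermitian inner product is
$v*w=\sum_{t,j}v_{t,j}w_{t,j}^q$. The dual of a block or convolutional
code $C$ with respect to it is denoted by $C^*$.

A \emph{stabilizer} is a direct summand $S$ of $R^n$ with $S\subseteq
S^*$. We always assume that its rank $r$ and the number $k=n-2r$ are
positive. The module $S$ has a \emph{minimal basis}
$g_i=\sum_{t=0}^{\nu_i}g_{i,t}D^t$, $1\le i\le r$, which means that
the vectors $g_{i,0}$ are linearly independent, and so are the vectors
$g_{i,\nu_i}$ \cite{For70}. The \emph{indices} $\nu_i$ depend only on
$S$. Their sum is the degree $\delta$ and their maximum is the memory
$\mu$. A stabilizer defines a $GF(q^2)$-linear quantum convolutional
code with free distance
$$
d=\min\{\wt(c):c\in S^*\setminus S\}
$$
(see \cite{FGG07,AKS07}). We call it an $(n,k;\delta,d)_q$ code. It is
\emph{pure} if $S^*$ has no nonzero word of weight less than $d$.
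Euclidean self-orthogonal codes over $GF(q)$ are included by extension
of scalars.

\subsection{An upper bound on the free distance}
As in \cite{RoSm99}, we look for a short codeword. Here it must also
lie outside the stabilizer. We write $a^+=\max(a,0)$.
\begin{theorem}\label{theorem:upper}
Let $L$ be a positive integer with $kL>\sum_i(\nu_i-L)^+$. Then
$d\le rL+\delta+1$.
\end{theorem}
\begin{IEEEproof}
Let $V$ be the block code of length $nL$ formed by the words of $S^*$
supported in the frames $0,\dots,L-1$. At most $L+\nu_i$ shifts of
$g_i$ meet these frames, so $V$ has redundancy at most $rL+\delta$.
Since the basis is minimal, a word $\sum_iu_ig_i$ is supported in
these frames if and only if each $u_i$ is supported in
$0,\dots,L-1-\nu_i$. Hence
\begin{align*}
\dim V-\dim(V\cap S)&\ge nL-\sum_i\bigl(L+\nu_i+(L-\nu_i)^+\bigr)\\
&=kL-\sum_i(\nu_i-L)^+>0 .
\end{align*}
The rows of a systematic generator matrix of $V$ have weight at most
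$rL+\delta+1$, and at least one of them is not in $S$.
\end{IEEEproof}
\begin{corollary}\label{cor:upper}
If $s$ is a positive integer with $s\mu\le\delta$, then $d\le B_s$. In
particular, every $(n,k;\delta,d)_q$ code has $d\le B_1$.
\end{corollary}
\begin{IEEEproof}
We apply Theorem~\ref{theorem:upper} with $L=L_s$. If $L\ge\mu$, the
sum in its hypothesis vanishes. Otherwise
$\min(L,\nu_i)\ge\nu_iL/\mu$, and therefore
$\sum_i(\nu_i-L)^+=\delta-\sum_i\min(L,\nu_i)\le\delta-sL<kL$.
\end{IEEEproof}

\subsection{Extended product codes}\label{sec:extended}
First we note that product codes do not profit from their degree.
\begin{lemma}\label{lemma:product}
Let the stabilizer $S=C_1\otimes C_2$ be the product of a
convolutional code $C_1\subseteq R^{n_1}$ and a block code
$C_2=[n_2,k_2]$ with $C_2\subseteq C_2^*$. Then $d\le k_2+1\le r+1$.
\end{lemma}
\begin{IEEEproof}
The submodule $R^{n_1}\otimes C_2^*$ of $S^*$ is generated by words of
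weight at most $k_2+1$. It has rank at least $n/2>r$, so it is not
contained in $S$. Finally, $r$ is a multiple of $k_2$.
\end{IEEEproof}

We will enlarge the product code $R\otimes C$ by $s$ generators which
carry the whole degree. For a polynomial vector
$h=\sum_{t=0}^\nu h_tD^t$ with a given degree bound $\nu$, let
$h^\sharp=\sum_t h_t^qD^{\nu-t}$, where the power is taken
componentwise. On matrices, $\sharp$ acts row by row. A sequence $x$
is orthogonal to all shifts of $h^\sharp$ if and only if $hx^T=0$.

Let $\kappa=k+2s$. An \emph{outer matrix} is an $s\times\kappa$ matrix
$H$ whose rows are a minimal basis of a direct summand of $R^\kappa$
and which satisfies
\begin{equation}\label{eq:selforth}
H(H^\sharp)^T=0 .
\end{equation}
The rows of $H^\sharp$ are then a minimal basis of a stabilizer
$T\subseteq R^\kappa$ with the same indices, and
$T^*=\ker H:=\{x\in R^\kappa:Hx^T=0\}$.

Now let $1\le s\le r$, and let $C\subseteq C^*$ be an $[n,r-s]$ block
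code over $F$. The Hermitian form on $C^*/C$ is nondegenerate, so
there is a $\kappa\times n$ matrix $E$ with orthonormal rows which
span a complement of $C$ in $C^*$. The \emph{extended product code} is
\begin{equation}\label{eq:extended}
S=(R\otimes C)\oplus TE .
\end{equation}
It is a stabilizer of rank $r$. A basis of $C$ together with the rows
of $H^\sharp E$ is a minimal basis, so the indices of $S$ are those of
$H$ and $r-s$ zeros. Define $\pi\colon C^*\to F^\kappa$ by
$\pi(c+xE)=x$ for $c\in C$, and apply $\pi$ frame by frame. Then $S^*$
consists of the words $c\in R\otimes C^*$ with $\pi(c)\in\ker H$, and
$\pi(c)\ne0$ for all $c\in S^*\setminus S$.

The weight which matters for the outer code depends on $C$. For a
family $\U$ of subspaces of $F^\kappa$ containing $0$ and $F^\kappa$,
let
$$
\|x\|=\sum_t\min\{\dim U: x_t\in U\in\U\}\quad\text{for }x\in R^\kappa .
$$
An outer matrix of degree $\delta$ is called \emph{$\U$-optimal} if
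all nonzero $x\in\ker H$ satisfy
\begin{equation}\label{eq:optimal}
\|x\|>e:=sL_s+\delta .
\end{equation}
It suffices to check this for words supported in the frames
$0,\dots,e\delta$. Indeed, a word violating (\ref{eq:optimal}) has at
most $e$ nonzero frames, and if two successive ones are more than
$\delta$ apart, the part before the gap is itself in $\ker H$.

For $A\subseteq\{1,\dots,n\}$, let $C^*(A)$ be the subcode of $C^*$
supported in $A$. By $\U_C$ we denote the family of all spaces
$\pi(C^*(A))$.
\begin{theorem}\label{theorem:distance}
Let $d$ be the free distance of the code (\ref{eq:extended}).
\begin{enumerate}
\item[(i)] If all words of $C^*\setminus C$ have weight at least
  $d_0$, and all nonzero words of $\ker H$ have at least $w$ nonzero
  frames, then $d\ge d_0w$.
\item[(ii)] If $C^*$ is an MDS code and $H$ is $\U_C$-optimal, then
  $\wt(c)\ge B_s$ for all $c\in S^*$ with $\pi(c)\ne0$. In particular,
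  $d\ge B_s$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Let $c\in S^*$ and $x=\pi(c)\ne0$. If $x_t\ne0$, then $c_t\in
C^*\setminus C$, which proves (i). In case (ii), the MDS code $C^*$
has redundancy $r-s$. So if $A$ is the support of a frame $c_t\ne0$,
then $\dim C^*(A)=\wt(c_t)-(r-s)$. As $x_t\in\pi(C^*(A))$, we get
$$
\wt(c)\ge(r-s)w+\|x\|,
$$
where $w$ is the number of nonzero frames of $x$. Moreover,
$$
\kappa w\ge\|x\|>sL_s+\delta\ge sL_s+(k+s)(L_s-1)>\kappa(L_s-1).
$$
Hence $w\ge L_s$ and $\wt(c)\ge(r-s)L_s+e+1=B_s$.
\end{IEEEproof}

Suitable inner codes are well known (cf.~\cite{GBR04}).
\begin{lemma}\label{lemma:inner}
For $2\rho\le n\le q$, there is an $[n,\rho]$ code $C\subseteq C^*$
over $GF(q^2)$ such that $C^*$ is an MDS code.
\end{lemma}
\begin{IEEEproof}
Take distinct $a_1,\dots,a_n\in GF(q)$ and $v_i\in GF(q^2)$ with
$v_i^{q+1}=\prod_{j\ne i}(a_i-a_j)^{-1}$. By Lagrange interpolation,
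$\sum_iv_i^{q+1}a_i^l=0$ for $0\le l\le n-2$. So the generalized
Reed-Solomon code spanned by the vectors $(v_ia_i^l)_i$,
$0\le l<\rho$, is self-orthogonal.
\end{IEEEproof}

\section{Outer Codes over Large Fields}
In this section we show that optimal outer matrices exist. Fix
$k,s,\delta\ge1$ and write $\delta=\nu_1+\dots+\nu_s$ with
$\nu_1\ge\dots\ge\nu_s\ge\nu_1-1$. Let $\Fbar$ be the algebraic
closure of $F$, and let $X$ be the vector space of $s\times\kappa$
matrices over $\Fbar[D]$ whose $i$-th row has degree at most $\nu_i$.
We first ignore condition (\ref{eq:selforth}). The choice of exponents
in the next proof is taken from the superregular matrices of
\cite{ANP13}.
\begin{lemma}\label{lemma:generic}
Let $U_t\subseteq\Fbar^{\,\kappa}$ be subspaces with
$\sum_t\dim U_t\le e$. Then for some $H\in X$ the map $x\mapsto Hx^T$
is injective on $\bigoplus_tU_tD^t$.
\end{lemma}
\begin{IEEEproof}
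In each $U_t$ choose a basis whose vectors have distinct last nonzero
positions $j$, and label these vectors by $(t,j)$. They index the
columns of the matrix of our map. The row $(u,i)$ corresponds to the
coefficient of $D^u$ in the $i$-th entry of $Hx^T$. Rows and columns
are ordered lexicographically.

Let $z$ be an indeterminate. For $0\le a\le\nu_i$, we take the
coefficient of $D^a$ in $H_{ij}$ to be $z$ raised to the power
$2^{\kappa(a+1)+i-j}$. The entry in row $(u,i)$ and column $(t,j)$ is
then nonzero exactly if
\begin{equation}\label{eq:band}
u-\nu_i\le t\le u .
\end{equation}
In this case its lowest term in $z$ has degree
\begin{equation}\label{eq:valuation}
2^{\kappa(u+1)+i}\cdot2^{-(\kappa t+j)} .
\end{equation}

Consider a set of columns with $\tau\ge1$ different values of $t$. By
(\ref{eq:band}) it has nonzero entries in at least
$\sum_i(\tau+\nu_i)=s\tau+\delta$ rows. If $\tau<L_s$, the set has at
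most $\kappa\tau\le s\tau+\delta$ elements. If $\tau\ge L_s$, it has
at most $e\le s\tau+\delta$ elements. By Hall's theorem, all columns
can be matched to distinct rows along nonzero entries.

Since $\nu_1\ge\dots\ge\nu_s\ge\nu_1-1$, both ends of the interval
(\ref{eq:band}) are nondecreasing from row to row. Hence two matched
pairs which are in opposite order may exchange their columns, and we
can assume that the matching preserves the order. The matched rows
thus form a square submatrix with nonzero diagonal. The first factor
in (\ref{eq:valuation}) increases strictly with the row, and the
second one decreases strictly with the column. By the rearrangement
inequality, the diagonal term of the determinant has strictly smaller
order in $z$ than every other nonzero term. So the determinant is a
nonzero polynomial, and we substitute for $z$ an element of $\Fbar$
which is not a root.
\end{IEEEproof}

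To impose (\ref{eq:selforth}), we use the following consequence of the
Lang-Weil estimates \cite{LaWe54}. Let $Z$ be an irreducible locally
closed subset of an affine space over $\Fbar$ which is stable under
raising all coordinates to the $q$-th power, and let $f$ be a
polynomial which does not vanish identically on $Z$. Then $Z$ has a
$GF(q)$-rational point with $f\ne0$, provided $q$ exceeds a constant.
This constant depends only on the number of variables, on $\deg f$,
and on the number and degrees of the polynomials describing $Z$.
\begin{theorem}\label{theorem:outer}
If $q$ is sufficiently large in terms of $k$, $s$, $\delta$, and
$|\U|$, there is a $\U$-optimal outer matrix with indices
$\nu_1,\dots,\nu_s$.
\end{theorem}
\begin{IEEEproof}
Let $\Lambda$ be the diagonal matrix with entries $D^{\nu_i}$, and
consider the elements
$$
H_0=(I\mid\Lambda\mid0),\qquad H_0'=(\Lambda\mid-I\mid0)
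$$
of $X$. We begin by expressing all requirements other than
(\ref{eq:selforth}) as $f(H)\ne0$. For each choice of
$U_0,\dots,U_{e\delta}\in\U$ with $1\le\sum_t\dim U_t\le e$,
Lemma~\ref{lemma:generic} gives a minor of size at most $e$ which is a
nonzero polynomial on $X$ and whose nonvanishing implies injectivity.
Next, regard the minors of $H$ on the columns $1,\dots,s$ and
$s+1,\dots,2s$ as binary forms of degree $\delta$. Their resultant is
nonzero at $H_0$. If it is nonzero at $H$, then the matrix of leading
coefficients and all $H(\lambda)$, $\lambda\in\Fbar$, have rank $s$.
So the rows of $H$ are a minimal basis of a direct summand, with
indices $\nu_i$. Let $f$ be the product of all these minors and the
resultant. It is a nonzero polynomial whose degree is bounded
independently of $q$.

Let $W$ be the space of $s\times s$ matrices over $\Fbar[D]$ whose
$(i,j)$ entry has degree at most $\nu_i+\nu_j$. Let $O\subseteq X$ be
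the Zariski open set of all $H$ for which the linear map
$X\to W$, $H'\mapsto HH'^T$, is surjective. Because
$\nu_i\le\nu_j+1$, every polynomial of degree at most $\nu_i+\nu_j$
has the form $a+D^{\nu_i}b$ with $\deg a,\deg b\le\nu_j$. Hence
$H_0,H_0'\in O$. The set
$$
\widetilde Z=\{(H,H')\in O\times X:HH'^T=0\}
$$
is a vector bundle over $O$ and thus irreducible. The polynomial
$f(H)$ does not vanish identically on $\widetilde Z$, since $O$ is
dense in $X$. The open subset $Z=\widetilde Z\cap(O\times O)$ contains
$(H_0,H_0')$. So $Z$ is irreducible and dense in $\widetilde Z$, and
$f(H)$ does not vanish identically on $Z$.

Extend $\sharp$ to $X$ by the same formula, and let
$\Phi(H,H')=(H'^\sharp,H^\sharp)$. The $(i,j)$ entry of
$H^\sharp(H'^\sharp)^T$ arises from that of $HH'^T$ by applying
$\sharp$ with degree bound $\nu_i+\nu_j$. Therefore $\sharp$ preserves
$O$, and $\Phi$ preserves $Z$. The fixed points of $\Phi$ are the
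pairs $(H,H^\sharp)$ where $H$ has coefficients in $F$. They form a
$GF(q)$-space of dimension $2\dim X$ which spans $X\times X$, as the
pairs $(a,a^q)$, $a\in F$, span $\Fbar^{\,2}$. In coordinates with
respect to a basis of this space, $\Phi$ is the $q$-th power map. By
the Lang-Weil estimates, for large $q$ there is a fixed point
$(H,H^\sharp)\in Z$ with $f(H)\ne0$. This $H$ has all the required
properties.
\end{IEEEproof}

\section{Outer Codes from Linearized Reed-Solomon Codes}
Theorem~\ref{theorem:outer} is not constructive. For $s=1$ and even
$k$ there is an explicit solution, in which (\ref{eq:selforth}) is
enforced by a symmetry. (Reflected generators are used for the same
purpose in \cite{MMM04,NoMi26}.) A bar on a matrix denotes the
entrywise $q$-th power.
\begin{lemma}\label{lemma:symmetric}
Let $\kappa$ be even, and let $K$ be a subfield of $F$ which is not
contained in $GF(q)$. There is an invertible $\kappa\times\kappa$
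matrix $M$ over $K$ such that $H=hM$ satisfies (\ref{eq:selforth}) for
all $h\in F[D]^\kappa$ with $h^\sharp=h$.
\end{lemma}
\begin{IEEEproof}
Let $\Omega$ be the standard invertible alternating matrix, and let
$0\ne\eta\in K$ with $\eta^q=-\eta$. Then $\eta\Omega$ is an
invertible Hermitian matrix, so $\eta\Omega=M\overline M^T$ for some
$M$ over $K$. We get $H(H^\sharp)^T=\eta\,h\Omega h^T=0$.
\end{IEEEproof}

Let $\U_K$ be the family of all subspaces of $F^\kappa$ having a basis
over $K$. For this family, $\|x\|$ is the sum-rank weight. The
classical MDS convolutional codes of \cite{SGR01} are built on the
zeros of a Reed-Solomon code. We use the parity checks of a linearized
Reed-Solomon code \cite{MP18} instead.
\begin{theorem}\label{theorem:explicit}
Let $k$ be even, $\delta\ge1$, $m=k+3$, and $e=L_1+\delta$. Let
$q_0\equiv1\bmod m$ be a prime power with $\varphi(q_0+1)>e^3$, where
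$\varphi$ is Euler's function. For $q=q_0^m$ and $K=GF(q_0^2)$, there
is a $\U_K$-optimal $1\times(k+2)$ outer matrix of degree $\delta$.
\end{theorem}
\begin{IEEEproof}
Write $\kappa=k+2$, $L=L_1$, $Q=q_0^2$, and $\sigma(a)=a^Q$. As $m$ is
odd, we have $a^q=a^{q_0}$ for $a\in K$, and $\sigma$ generates the
Galois groups of both $F/K$ and $GF(q)/GF(q_0)$. Let $\zeta\in
GF(q_0)$ have order $m$. By Hilbert's Theorem~90 there is a nonzero
$\beta\in GF(q)$ with $\sigma(\beta)=\zeta\beta$. The entries of
$b=(1,\beta,\dots,\beta^{\kappa-1})$ are eigenvectors of $\sigma$ with
distinct eigenvalues, so they are linearly independent over $K$.

\emph{Choice of the zeros.} Consider the polynomial
$$
P(Y)=\prod_{a=0}^{e-2}
\bigl(Y-\gamma^{\lfloor a/\kappa\rfloor}\zeta^{a\bmod\kappa}\bigr)
=\sum_{j=0}^{e-1}p_jY^j .
$$
Each $p_j$ is a polynomial in $\gamma$ of degree less than $e^2$. Its
lowest term comes from selecting the roots with the smallest powers of
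$\gamma$. Up to a sign and a power of $\zeta$, its coefficient is an
elementary symmetric function of $1,\zeta,\dots,\zeta^{\kappa'-1}$ for
some $\kappa'\le\kappa$, that is, a Gaussian binomial coefficient
evaluated at $\zeta$. This is nonzero because $\kappa'<m$. So fewer
than $e^3$ values of $\gamma$ are roots of some $p_j$, and we can fix
$\gamma\in K$ of order $q_0+1$ with all $p_j\ne0$.

\emph{Interpolation.} For $0\le i<\kappa$ define
\begin{equation}\label{eq:h}
h_i(D)=\beta^i\sum_{j=0}^{e-1}p_j\zeta^{ij}
\prod_{0\le l<e,\;l\ne j}(D-\gamma^l).
\end{equation}
Expanding in powers of $D^{-1}$, we find
$$
\frac{h_i(D)}{\prod_{l<e}(D-\gamma^l)}
=\beta^i\sum_{t\ge0}P(\gamma^t\zeta^i)D^{-t-1}.
$$
Since $\kappa(L-1)\le e-1$, the terms with $t\le L-2$ vanish. Hence
the vector $h=(h_i)_i$ has degree at most $e-L=\delta$. By
(\ref{eq:h}),
\begin{equation}\label{eq:values}
h(\gamma^j)=\lambda_j\sigma^j(b)\quad\text{with }\lambda_j\ne0
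\quad\text{for }0\le j<e .
\end{equation}

\emph{Self-orthogonality.} We form $h^\sharp$ with degree bound
$\delta$. As $\gamma^q=\gamma^{-1}$ and $\beta\in GF(q)$, we have
$h^\sharp(\gamma^j)=\gamma^{j\delta}\lambda_j^q\sigma^j(b)$. For
$0\ne\theta\in F$, the vector $\theta h+\theta^qh^\sharp$ is fixed by
$\sharp$. It vanishes at $\gamma^j$ for at most one of the $q+1>e$
possible values of $\theta^{q-1}$. Replacing $h$ by a suitable such
vector, we have both (\ref{eq:values}) and $h^\sharp=h$. Let $H=hM$ as
in Lemma~\ref{lemma:symmetric}.

\emph{Distance.} Let $x\in\ker H$ be supported in the frames
$0,\dots,e\delta$, with $\|x\|\le e$. Write
$x_t=\sum_la_{t,l}u_{t,l}$ with at most $e$ terms altogether, where
for each $t$ the vectors $u_{t,l}\in K^\kappa$ are linearly
independent. For each $t$, the elements $y_{t,l}=bMu_{t,l}^T$ of $F$
are then linearly independent over $K$. Evaluating $Hx^T=0$ at
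$\gamma^j$ gives
$$
\sum_{t,l}a_{t,l}\gamma^{jt}\sigma^j(y_{t,l})=0
\quad\text{for }0\le j<e .
$$
Choose $\xi\in\Fbar$ with $\xi^{Q-1}=\gamma$. Then
$\xi^{Q^j}=\gamma^j\xi$, and the equations become
$$
\sum_{t,l}a_{t,l}\xi^{-t}\,(\xi^ty_{t,l})^{Q^j}=0
\quad\text{for }0\le j<e .
$$
The $K$-linear map $a\mapsto a^{Q^m}$ acts on $\xi^tF$ as
multiplication by $\gamma^{mt}$. These eigenvalues are distinct, since
$e\delta<q_0+1$ and $\gcd(m,q_0+1)=1$. So all the elements
$\xi^ty_{t,l}$ are linearly independent over $K$, and their Moore
matrix has full column rank. This forces $x=0$ and proves
(\ref{eq:optimal}).

\emph{Minimality.} Divide $H$ by the greatest common divisor of its
entries, and let $\delta'$ be the degree of the quotient. The words of
$\ker H$ in the frames $0,\dots,L-1$ are defined by $L+\delta'$
equations on $\kappa L\ge e$ positions. If $\delta'<\delta$, there is
a nonzero solution with $\|x\|\le\wt(x)\le e$, a contradiction. Hence
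$H$ has coprime entries and degree $\delta$.
\end{IEEEproof}

\section{Quantum Codes from Extended Product Codes}
\subsection{Optimal Quantum Convolutional Codes}
Combining the inner and outer codes, we arrive at the main result.
\begin{theorem}\label{theorem:main}
Let $k,r,\delta\ge1$ and $n=k+2r$. For every sufficiently large prime
power $q$ and all $1\le s\le r$, there is an $(n,k;\delta,B_s)_q$ code
with memory $\lceil\delta/s\rceil$. Moreover, for such $q$:
\begin{enumerate}
\item[(i)] The largest $d$ for which an $(n,k;\delta,d)_q$ code exists
  is
$$
B_1=\frac{n-k}{2}\left(\left\lfloor\frac{\delta}{k+1}\right\rfloor
+1\right)+\delta+1 .
$$
\item[(ii)] Among pure codes, the largest $d$ is $B_r$.
\item[(iii)] If $s$ divides $\delta$, the largest $d$ among codes with
  memory at most $\delta/s$ is $B_s$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Take $C$ from Lemma~\ref{lemma:inner} with $\rho=r-s$. As
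$|\U_C|\le2^n$, Theorem~\ref{theorem:outer} provides a $\U_C$-optimal
outer matrix once $q$ is large in terms of $n$ and $\delta$. By
Theorem~\ref{theorem:distance}, the extended product code has $d\ge
B_s$. Its indices satisfy $\sum_i(\nu_i-L_s)^+=(\delta-sL_s)^+<kL_s$,
so $d=B_s$ by Theorem~\ref{theorem:upper}. Now (i) and (iii) follow
from Corollary~\ref{cor:upper}. For $s=r$ the map $\pi$ is injective,
so the code is pure by Theorem~\ref{theorem:distance}. Together with
the bound $d\le B_r$ of \cite{AKS07}, this gives (ii).
\end{IEEEproof}
\begin{corollary}\label{cor:explicit}
Let $k$ be even, and let $q_0\ge n$ be as in
Theorem~\ref{theorem:explicit}. Then an $(n,k;\delta,B_1)_q$ code
exists for $q=q_0^{k+3}$.
\end{corollary}
\begin{IEEEproof}
Construct $C$ and $E$ over $K$, using Lemma~\ref{lemma:inner} with
$\rho=r-1$, and extend the scalars to $F$. Then $\U_C\subseteq\U_K$.
The claim follows from Theorems~\ref{theorem:explicit} and
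\ref{theorem:distance} and Corollary~\ref{cor:upper}.
\end{IEEEproof}
For fixed $k$, the prime number theorem for arithmetic progressions
gives an admissible $q_0=O(n+\delta^4)$. So the field size is
polynomial in $n$ and $\delta$.

Whenever $L_1>L_r$, the codes with $s=1$ have a larger free distance
than all pure linear codes with the same $n$, $k$, and $\delta$, over
any field. For $n-k\ge4$, this first happens at $\delta=k+1$, and
$$
\lim_{\delta\to\infty}\frac{B_1}{B_r}=\frac{(n+k)(n+k+2)}{4n(k+1)} .
$$
Some values are listed in Table~\ref{table:values}. For $\delta\le k$
we have $B_1=B_r$, so in this range the known MDS codes are optimal
among impure linear codes as well.

\begin{table}
\caption{Upper bounds for product codes and for pure codes, and the
optimal free distance attained in
Theorem~\ref{theorem:main}.\label{table:values}}
\centerline{
\begin{tabular}{c|c|c|c}
$(n,k,\delta)$ & product, $r+1$ & pure, $B_r$ & optimal, $B_1$\\
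\hline
$(5,1,2)$    & 3  & 5   & 7\\
$(10,2,9)$   & 5  & 18  & 26\\
$(27,1,2)$   & 14 & 16  & 29\\
$(42,24,25)$ & 10 & 35  & 44\\
$(101,1,50)$ & 51 & 101 & 1351
\end{tabular}}
\end{table}

\subsection{Codes for Qubits}
Large alphabets are not needed to exceed the pure bound. As an
example, let $GF(4)=\{0,1,\omega,\omega^2\}$ and
$$
H=(1+D+D^2,\;1+\omega D+D^2,\;1+D),
$$
a generator of the kind studied in \cite{FGG07}. Its Hermitian inner
products with its shifts by $0$, $1$, and $2$ frames are $1+1+0$,
$0+1+1$, and $1+1+0$, so (\ref{eq:selforth}) holds. The entries of $H$
are coprime. They are also linearly independent over $GF(4)$, so a
nonzero word of $\ker H$ has at least two nonzero frames. Shortening
the Hermitian self-dual extended quadratic residue code $[30,15,12]_4$
\cite{MOSW78} in three positions gives a code $C=[27,12]_4$ with
$C\subseteq C^*=[27,15,\ge9]_4$. By
Theorem~\ref{theorem:distance}\,(i) we obtain a $(27,1;2,d)_2$ code
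with $d\ge18$, whereas $B_r=16$.

The gap can be made arbitrarily large.
\begin{theorem}\label{theorem:small}
Let $q$ be any prime power and let $k$ be even. Let $C\subseteq C^*$
be an $[n,r-1]$ code over $F$ such that $C^*\setminus C$ has minimum
weight $d_0$. For every $\ell\ge1$ there is an $(n,k;\delta,d)_q$ code
with $\delta<2\ell$ and $d>d_0\ell/(2k+4)$.
\end{theorem}
\begin{IEEEproof}
Let $\kappa=k+2$ and $w=\lfloor\ell/(2\kappa)\rfloor$. There are at
most $2^{\ell-1}q^{2\kappa w}<q^{2\ell}$ vectors $x\in F[D]^\kappa$ of
degree less than $\ell$ with $x_0\ne0$ and at most $w$ nonzero frames.
Each of them has an entry which is invertible modulo $D^\ell$. So it
satisfies $gx^T\equiv0\bmod D^\ell$ for a fraction $q^{-2\ell}$ of all
$g\in F[D]^\kappa$ of degree less than $\ell$. Hence some $g\ne0$
satisfies none of these congruences.

Let $h=g+g^\sharp$, with degree bound $2\ell-1$. Then $h^\sharp=h$ and
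$h\equiv g\bmod D^\ell$. Shifting a nonzero word of $\ker h$ so that
it starts in frame $0$, we see that it has more than $w$ nonzero
frames. The same holds for $\ker hM$, with $M$ from
Lemma~\ref{lemma:symmetric}. Dividing $hM$ by the greatest common
divisor of its entries preserves the kernel and (\ref{eq:selforth}).
The result is an outer matrix, and we apply
Theorem~\ref{theorem:distance}\,(i).
\end{IEEEproof}
For $q=2$, fixed even $k$, and large even $n$, the Gilbert-Varshamov
bound for Hermitian self-orthogonal codes \cite{FeMa04} allows
$d_0\ge0.18\,n$. This gives qubit codes with
$d>0.09\,n\ell/(k+2)$, while pure linear codes of degree less than
$2\ell$ have $d\le B_r<n/2+4\ell$. Thus for qubits, too, the optimal
free distance grows like the product of $n$ and $\delta$, whereas that
of pure codes grows at most like their sum.

\subsection{Quantum Block Codes}
Tail-biting (see \cite{FGG07}) preserves the distance of these impure
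codes.
\begin{lemma}
An $(n,k;\delta,d)_q$ code with memory $\mu$ yields block codes
$\QECC(nN,kN,\ge d,q)$ for all $N\ge(\mu+1)d$.
\end{lemma}
\begin{IEEEproof}
As $S$ is a direct summand, its image modulo $D^N-1$ is a
self-orthogonal $[nN,rN]$ code. A word $c$ of weight less than $d$ in
the dual has $\mu$ cyclically consecutive zero frames. After a cyclic
shift, $\deg c<N-\mu$. The polynomials $g_i^\sharp c^T$ have degree
less than $N$ and vanish modulo $D^N-1$, so they are zero. Hence $c\in
S^*$, and $\wt(c)<d$ implies $c\in S$.
\end{IEEEproof}
The qubit example above gives codes $\QECC(27N,N,\ge18,2)$ for all
large $N$. Such codes inherit the small trellis of the convolutional
code. We do not claim that they improve on the best block codes
without this constraint.

\section{Conclusion}
We have determined the optimal free distance of $GF(q^2)$-linear
quantum convolutional codes over large fields, both with and without
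the assumption of purity. For block codes, pure and impure codes obey
the same Singleton bound. For convolutional codes they do not, and the
optimum is attained by placing the whole degree in one generator. The
price is a memory of $\delta$ frames, and
Theorem~\ref{theorem:main}\,(iii) gives the exact trade-off for
memories $\delta/s$.

Three questions remain open. Our upper bound uses linearity over
$GF(q^2)$, so it does not cover general additive codes. For odd $k$,
and for $s>1$, we have no construction over fields of polynomial size.
Finally, for qubits we have found the order of growth of the optimal
free distance for fixed even $k$, but not its exact value.

\end{document}
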